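\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{prop}[Theo]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\step}[2]{\smallskip\noindent(#1) \emph{#2}}

\begin{document}

\title[Groups with two large cyclic factors]{Davenport's constant for groups with two large cyclic factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davenport's constant of $\Z_k\oplus\Z_m\oplus\Z_n$, where $k|m|n$, is conjectured to be $k+m+n-2$. We prove this for every odd prime power $k$ and all $m\ge m_0(k)$, with no condition on $n$ or on the prime factors of $m/k$. For large $n$, this extends a theorem of Bhowmik, Halupczok and Schlage-Puchta on $\Z_3\oplus\Z_{3n}^2$ from $3$ to all odd prime powers. The factor $\Z_k$ may be replaced by any abelian group of order $k$.
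\end{abstract}

\maketitle

MSC-Index 11B30, 11P70, 20K01

\section{Introduction and Results}

Let $G$ be a finite abelian group. Sets of group elements will be multi-sets unless they are called ordinary, and $\{v^k\}$ stands for $k$ copies of $v$. A zero-sum is a non-empty set with sum $0$. Davenport's constant $D(G)$ is the largest size of a minimal zero-sum in $G$; see \cite{GHK} for its role in factorisation theory. For $G=\Z_{n_1}\oplus\dots\oplus\Z_{n_r}$ with $n_1|\dots|n_r$, put $M(G)=1+\sum(n_i-1)$. Then $D(G)\ge M(G)$, with equality for $p$-groups and for $r\le2$ \cite{Ol}. Equality can fail for $r\ge4$, and it is conjectured for $r=3$.

The usual tool in rank 3 is the inductive method, which collects disjoint zero-sums in a quotient and combines their sums in the kernel. Counting these zero-sums is in general not enough, and exact results have required a close study of particular small quotients. The conjecture is known for $n_1=2$ (see \cite{GS}), and for $\Z_k^2\oplus\Z_{kn}$ with $k=3$ \cite{BS} and $k=4,6$ \cite{Sc}. Bhowmik, Halupczok and Schlage-Puchta \cite{BHS} showed that for fixed $k,\ell$ one can decide whether $D=M$ holds for all $\Z_k^\ell\oplus\Z_n$ with $n$ co-prime to $k$. With the help of a computer they also treated a family with two growing factors:
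\[
D(\Z_3\oplus\Z_{3n}^2)=6n+1\qquad\text{for $n$ co-prime to $6$.}
\]
They assumed property $B$, which has since been proved \cite{GGG,Re}. Yiu \cite{Yiu} obtained $D\le M+1$ for all groups of rank 3 with $n_1=3$. Pop, Rad and \c{T}urca\c{s} \cite{PRT} proved the conjecture for $\Z_{kp^a}\oplus\Z_{kp^b}\oplus\Z_{kp^c}$ with $p$ prime and $k\le4$, again by computation in $\Z_k^3$.

Here we treat all odd prime powers $n_1$ by a single argument.

\begin{Theo}\label{thm:main}
Let $K$ be a finite abelian $p$-group of order $k$. Put $q=k$ if $p$ is odd and $q=2k$ if $p=2$. There is an $m_0$, depending only on $K$, such that
\[
D(K\oplus\Z_m\oplus\Z_n)=M(K)+m+n-2
\]
whenever $q|m|n$ and $m\ge m_0$.
\end{Theo}

\begin{Cor}
Let $k$ be an odd prime power. Then $D(\Z_k\oplus\Z_m\oplus\Z_n)=k+m+n-2$ whenever $k|m|n$ and $m\ge m_0(k)$. In particular, $D(\Z_k\oplus\Z_{kn}^2)=2kn+k-2$ for all but finitely many $n$.
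\end{Cor}

For primes $p\ge5$ we know of no earlier result that covers $\Z_p\oplus\Z_{pn}^2$ for infinitely many $n$ co-prime to $p$. In the theorem, $q$ cannot always be replaced by the exponent of $K$, since $D>M$ for $\Z_2^3\oplus\Z_{2n}^2$ with $n\ge3$ odd (see \cite{GLP}).

We do not reach the full conjecture in rank 3. The proof is by compactness and gives no value for $m_0$, so it does not recover the small cases of \cite{BHS}. It also says nothing if $n_1$ has two distinct prime factors, or if $n_1$ is a power of $2$ and $n_2/n_1$ is odd.

Neither property $B$ nor a computer is needed. The following approximate structure result takes the place of property $B$.

\begin{prop}\label{prop:structure}
Fix $K$ and $j\in\{1,2\}$, and let $m\to\infty$ through multiples of $k$. Suppose that $A\subset K\oplus\Z_m^2$ has $(j+1)m+o(m)$ elements and contains neither a zero-sum of length at most $m$ nor $j$ disjoint zero-sums. Then some homomorphism $K\oplus\Z_m^2\to\Z_m$ takes the value $0$ on $m+o(m)$ elements of $A$ and the value $1$ on $jm+o(m)$ elements.
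\end{prop}

Its proof uses the greedy growth of subset sums as in Alon and Dubiner \cite{AD}, Bogolyubov's convolution argument, and a passage to convex geometry in the spirit of Zakharov \cite{Za}. Following the strategy of \cite{BHS}, we then reduce a counter-example to linear conditions on a small exceptional set. These conditions can be solved over $\Q$. If $p$ did not occur in the denominators, Olson's argument for $p$-groups would finish the proof. The main new step deals with the denominators. We round the rational solution, and use Kneser's theorem to show that the rounding errors of the relevant subsets lie in an interval of length less than $q$. They are therefore determined by their residues modulo $q$, and this is enough for Olson's argument.

\section{Auxiliary results}

From now on $K\ne0$ is fixed, $m'=m/k$ and $\Gbar=K\oplus\Z_m^2$, so that $k\Gbar\cong\Z_{m'}^2$. We write $\sigma(Z)$ for the sum of a set $Z$, and $f(Z)=\sum_{v\in Z}f(v)$. A zero-sum in $\Gbar$ is \emph{short} if it has at most $m$ elements.

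Both proofs start from an infinite set of values of $m$ for which the claim fails. We fix a non-principal ultrafilter on this set, and read all statements, limits and symbols $O$, $o$ along it. Thus an object with boundedly many possibilities may be treated as independent of $m$. ``Linearly many'' means at least $\delta m$ for a constant $\delta>0$. Elements of $\Z_m$ are represented in $(-m/2,m/2]$, and are called \emph{small} if they are $o(m)$.

We use the following known facts.

\begin{Lem}\label{Lem:known}
\begin{enumerate}
\item Let $m_2|m_1$. In $\Z_{m_1}\oplus\Z_{m_2}$, any $m_1+2m_2-2$ elements contain a zero-sum of length at most $m_1$, and any $jm_1+m_2-1$ elements contain $j$ disjoint zero-sums \cite[Sections 5.8 and 6.1]{GHK}.
\item A zero-sum free set of $N\ge2\ell/3$ elements of $\Z_\ell$ contains some element more than $2N-\ell$ times \cite{BEN}. A minimal zero-sum of length $\ell$ in $\Z_\ell$ consists of copies of one generator.
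\item Any $2\ell-1$ elements of $\Z_\ell$ contain a zero-sum of length $\ell$ \cite{EGZ}. A set of more than $3\ell/2-1$ elements without such a zero-sum is, after an invertible affine substitution, of the form $B\cup(1-B')$, where in each of $B$, $B'$ the least positive residues add up to less than $\ell$ \cite{SC}. So if it has $2\ell-o(\ell)$ elements, it contains two elements of multiplicity $\ell-o(\ell)$ whose difference is a generator.
\item A convex lattice polygon without interior lattice points lies between two consecutive lattice lines, or is equivalent to the triangle with vertices $(0,0)$, $(2,0)$, $(0,2)$ \cite{Ra}.
\item There is an absolute constant $\rho>0$ such that every convex lattice polygon $\Pi\ni0$ with interior lattice points has an interior lattice point $z$ with $(1+\rho)z\in\Pi$. This is a special case of the bound for the coefficient of asymmetry in \cite{Pi}.
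\end{enumerate}
\end{Lem}

A \emph{block} is a set of $k$ elements of $\Gbar$ which are congruent modulo $k\Gbar$. Its sum lies in $k\Gbar$. Every set can be split into blocks and a bounded remainder. Note that if $y\colon\Gbar\to\Z_m$ is a surjective homomorphism, then $\ker y\cap k\Gbar$ is cyclic of order $m'$.

\begin{Lem}\label{Lem:inductive}
Let $A\subset\Gbar$.
\begin{enumerate}
\item Suppose that $A$ has no short zero-sum. Then $|A|\le3m+O(1)$, at most $m+o(m)$ elements of $A$ lie in a given subgroup of order $O(m)$, and a homomorphism $y\colon\Gbar\to\Z_m$ equals $1$ on at most $2m+O(1)$ elements of $A$.
\item Suppose that $A$ has no $j$ disjoint zero-sums. Then $|A|\le(j+1)m+O(1)$. If $|A|\ge(j+\frac23)m$, then $k\langle A\rangle=k\Gbar$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $H\le\Gbar$ and $kH\cong\Z_{m_1}\oplus\Z_{m_2}$, where $m_2|m_1|m'$. Since $H/kH$ is bounded, we can form blocks within the classes modulo $kH$ and apply Lemma~\ref{Lem:known}(1) to their sums. So any $k(m_1+2m_2)+O(1)$ elements of $H$ contain a short zero-sum, and any $k(jm_1+m_2)+O(1)$ elements contain $j$ disjoint zero-sums. If $|H|=O(m)$ then $m_2=O(\sqrt m)$, and if $kH\ne k\Gbar$ then $m_2\le m'/2$. This proves everything except the claim on $y$. For that, apply Lemma~\ref{Lem:known}(3) to the block sums, which lie in one coset of $\ker y\cap k\Gbar$.
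\end{proof}

The next exchange argument is adapted from \cite{BHS}.

\begin{Lem}\label{Lem:exchange}
Suppose that linearly many disjoint blocks have the same sum $s$. Then either linearly many of them equal one and the same $\{v^k\}$, or their elements can be regrouped into blocks of which linearly many have sum $s$ and linearly many do not.
\end{Lem}

\begin{proof}
The equation $kv=s$ has boundedly many solutions. So if the first alternative fails, some class modulo $k\Gbar$ contains linearly many non-constant blocks. Arrange half of these in pairs, and in each pair exchange two unequal elements.
\end{proof}

\begin{Lem}\label{Lem:growth}
Let $V$ generate a finite abelian group which maps onto $\Z_\ell^2$, and let $X$ be an ordinary subset with $1\le|X|\le\ell^2/16$. Then $|(X+v)\setminus X|\ge\sqrt{|X|}/16$ for some $v\in V$.
\end{Lem}

\begin{proof}
Write $\ell$ as a product of primes $p_1p_2\cdots$, and put $\ell_i=p_1\cdots p_i$. Choose $u_i,v_i\in V$ whose images form a basis modulo $p_i$. There is a number $J=t\ell_{s-1}$ with $1\le t\le p_s$ and $\sqrt{2|X|}\le J\le4\sqrt{|X|}$. Consider the sums $\sum_{i\le s}\ell_{i-1}(a_iu_i+b_iv_i)$, where $0\le a_i,b_i<p_i$ for $i<s$ and $0\le a_s,b_s<t$. Reducing successively modulo $\ell_1,\ell_2,\dots$ shows that they are distinct. There are $J^2\ge2|X|$ of them, and $\sum_z|X\cap(X+z)|=|X|^2$, so one of them, say $z$, satisfies $|(X+z)\setminus X|\ge|X|/2$. The left hand side is subadditive in $z$, and $z$ is a sum of fewer than $2J$ elements of $V$.
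\end{proof}

The last lemma is the one which will control the rounding errors.

\begin{Lem}\label{Lem:Kneser}
Let $W$ be an abelian group and $V\subset K\oplus W$ a finite set with sum $0$. Suppose that every subset sum of $V$ with first coordinate $0$ vanishes. Then $V$ can be partitioned into non-empty sets $E$ with $k\sigma(E)=0$ and $\sum_E(|E|-1)\le k-1$.
\end{Lem}

\begin{proof}
Split $V$ into minimal zero-sums $B_i$. Order each $B_i$ and let $P_i\ni0$ be the ordinary set of its partial sums, so that $|P_i|=|B_i|$. Let $P=\sum P_i$, and let $H$ be the stabiliser of $P$. Every element of $P_i-P_i$ is the sum of a cyclic interval of $B_i$, so every element of $P-P$ is a subset sum of $V$. Hence the projection to $K$ is injective on $P$, and therefore on $H$. In particular $kH=0$. By Kneser's theorem \cite{Kn},
\[
k\ge|P|\ge|H|+\sum_i\big(|P_i+H|-|H|\big)\ge1+\sum_i|P_i\setminus H|.
\]
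Now cut each $B_i$ at the partial sums lying in $H$. This gives $|B_i|-|P_i\setminus H|$ pieces with sums in $H$.
\end{proof}

\section{Proof of Proposition~\ref{prop:structure}}

Fix a small $\varepsilon>0$. It suffices to find a homomorphism for which both counts are correct up to $O(\varepsilon)m$; the constants in $O(\varepsilon)$ will be absolute. We may define it on a subgroup, since $m\Gbar=0$ implies that it extends to $\Gbar$.

\step{1}{Coordinates.}
Consider $A'\subset A$ with $\lim|A\setminus A'|/m<\varepsilon$, and put $\Gamma=\langle A'\rangle$. By Lemma~\ref{Lem:inductive}, $\Gamma$ has bounded index and maps onto $\Z_{m'}^2$. Let $\Theta$ be the group of those homomorphisms $\Gamma\to\Z_m$ whose values on $A'$ are $O(1)$. We regard these values as integers; they determine the homomorphism. If $r$ elements of $\Theta$ are linearly independent, their joint image in $\Z_m^r$ has bounded index. So $\Theta$ has rank $r\le2$. Evaluation at $r$ suitable elements of $A'$ embeds $\Theta$ into $\Z^r$, so $\Theta$ is free. A basis gives a map $\theta\colon\Gamma\to\Z_m^r$. Let $U\subset\Z^r$ be the finite ordinary set of its values on $A'$, and $\Lambda$ the lattice generated by $U$.

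Choose $A'$ so that, in this order of priority, $(\Gbar:\Gamma)$ is maximal, $r$ is maximal, $|U|$ is minimal and $(\Z^r:\Lambda)$ is minimal. Then for small $\delta>0$, removing $\delta m$ further elements changes none of $\Gamma$, $\Theta$, $U$. Indeed, $\Gamma$ and $r$ cannot change, so the new map $\theta'$ satisfies $\theta=B\theta'$ for a non-singular integral matrix $B$, and the last two conditions give $U=BU'$ and $|\det B|=1$. In particular each $u\in U$ is attained $w_um+o(m)$ times with a \emph{weight} $w_u>0$, and $\sum w_u>j+1-\varepsilon$.

We claim that $m\Z^r\subset\Lambda$. Put $\Lambda'=\{z\in\Z^r\mid mz\in\Lambda\}$, so that $\theta(\Gamma)=\Lambda/m\Lambda'$. A linear form which is integral on $\Lambda'$ defines an element of $\Theta$, and so is integral on $\Z^r$. Hence $\Lambda'=\Z^r$.

\step{2}{For every small $\delta>0$ there are $j$ disjoint sets $F\subset A'$ with $|F|\le\delta m$, each of which has a coset of $\ker\theta$ among its subset sums.}
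Start from $X=\{0\}$ and repeatedly replace $X$ by $X\cup(X+v)$, where $v$ is an unused element of $A'$ giving the largest increase. By Lemma~\ref{Lem:growth} we have $|X|\gg m^2$ after $\delta m/6$ steps. One of the next $\delta m/6$ steps gives an increase $O(m)$, and we stop before it. For every homomorphism $\chi\colon\Gamma\to\Z_m$ and every unused $v$, the normalised Fourier coefficient then satisfies
\[
|1-e^{2\pi i\chi(v)/m}|\,|\widehat{1_X}(\chi)|\le2|(X+v)\setminus X|/|\Gamma|=O(1/m).
\]
If $\chi$ does not vanish on $\ker\theta$, it is unbounded on the unused elements, so $\widehat{1_X}(\chi)=o(1)$. This is uniform in $\chi$, as we may take the worst $\chi$ for each $m$.

Construct $X'$ and $X''$ in the same way from new elements. By Parseval's identity, these $\chi$ contribute $o(1)$ to the normalised convolution $1_X*1_{X'}*1_{X''}$. The contribution of the other characters is constant on the cosets of $\ker\theta$ and has mean $\gg1$. So $X+X'+X''$ contains a coset. Let $F$ consist of the elements used, and repeat the construction if $j=2$.

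\step{3}{Lattice points.}
Let $C$ be the cone spanned by $U$. We claim the following.
\begin{itemize}
\item[(G)] There are no reals $t_u^{(1)},\dots,t_u^{(j)}\ge0$ with $\sum_lt_u^{(l)}<w_u$ for all $u$, such that each $z_l=\sum_ut_u^{(l)}u$ is a lattice point in the interior of $C$.
\end{itemize}
Suppose there were. An interior point of $C$ has a representation with all coefficients positive, so after a small perturbation all $t_u^{(l)}$ are positive. Take sets $F_l$ from (2), and represent the image under $\theta$ of the corresponding coset by $f_l\in\Lambda$ with $f_l=O(\delta m)$. As $mz_l-f_l\in\Lambda$, this vector is a combination of the $u$ with integer coefficients $mt_u^{(l)}+O(\delta m)$. The implied constants depend only on $U$. For small $\delta$ these combinations are realised by disjoint non-empty subsets of $A'$ which avoid the $F_l$. Completing them inside the $F_l$ gives $j$ disjoint zero-sums, a contradiction.

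In particular $0$ is not interior to $C$, and so $r\ge1$.

\step{4}{A sufficient condition.}
A non-zero integral linear form $y$ on $\Z^r$ defines an element of $\Theta$ whose kernel has order $O(m)$. By Lemma~\ref{Lem:inductive}, the vectors with $y(u)=0$ have total weight at most $1$. So we are done if, after removing weight $O(\varepsilon)$, we have
\begin{equation}\label{eq:form}
y(u)\ge0\ \text{ for all remaining $u$},\qquad\sum w_uy(u)\le j+O(\varepsilon).
\end{equation}
For $r=1$ we may assume $U\subset[0,\infty)$, and (\ref{eq:form}) follows from (G).

\step{5}{Removing interior points.}
Now let $r=2$. Then $\ker\theta$ is bounded. A non-trivial relation $\sum t_uu=0$ with $t_u\ge0$ would therefore give a zero-sum of bounded length. So $0\notin U$ and $C$ is pointed. By (4), each ray from the origin carries weight at most $1$.

Consider any finite weighted system of non-zero lattice vectors in $C$ which satisfies (G) and has weight at most $1$ on each boundary ray of $C$. Its total weight is at most $j+1$. To see this, move the weight on each boundary ray to the primitive vector of that ray, which preserves (G). For large $\ell$, take $\lceil\ell w_u\rceil-1$ copies of each $u$ in $\Z_\ell^2$. The boundary rays contain no zero-sum, so by (G) there are no $j$ disjoint zero-sums, and Lemma~\ref{Lem:known}(1) applies.

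Let $\Pi$ be the convex hull of $0$ and the vectors of $U$ with positive weight. If $\Pi$ has interior lattice points, then one of them is $z=\sum t_uu$ with $t_u\ge0$ and $\sum t_u\le1/(1+\rho)$. Subtract $\tau t_u$ from each $w_u$, with $\tau$ maximal, and set aside the vector $z$ with weight $\tau$. Repeat this with the remaining vectors of $U$ as long as possible. The remaining vectors together with those set aside satisfy (G), and the total weight has grown by at least $\rho$ times the weight subtracted. So at most $\varepsilon/\rho$ was subtracted. We keep only the remaining vectors of $U$. They have weight at least $j+1-\eta$, where $\eta=\varepsilon+\varepsilon/\rho$. The polygon $\Pi$ is two-dimensional, has $0$ as a vertex, and has no interior lattice point.

\step{6}{The two shapes of Lemma~\ref{Lem:known}(4).}
Suppose that in suitable coordinates $(x,y)$ the polygon has vertices $(0,0)$, $(2,0)$, $(0,2)$. If $\sum w_ux(u)$ and $\sum w_uy(u)$ both exceed $j$, then $j\cdot(1,1)$ is a combination with coefficients less than $w_u$, contrary to (G). So $x$ or $y$ satisfies (\ref{eq:form}).

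Otherwise we may assume that $y\in\{0,1\}$ on all vectors, and that $x>0$ where $y=0$. Let $\alpha$ be the weight at height $0$ and $j+\beta$ the weight at height $1$, so that $\alpha+\beta\ge1-\eta$. If $\beta\le\eta$, then $y$ satisfies (\ref{eq:form}). By Lemma~\ref{Lem:inductive}(1) this is always so for $j=2$.

It remains to treat $j=1$ and $\beta>\eta$. The combinations $\sum t_uu$ of height $1$ with $0\le t_u\le w_u$ form a segment $x_-\le x\le x_+$. By (G) there is no integer strictly between $x_-$ and $x_+$, so after a shear we have $0\le x_-\le x_+\le1$. Sort the vectors of height $1$ by $x$. We obtain $x_-$ by omitting the top portion of weight $\beta$. We obtain $x_+$ by omitting the bottom portion of weight $\beta$ and adding all vectors of height $0$.

On the top portion $x\ge1$, since otherwise $x_-\ge0$ would force $(0,1)$ to have weight greater than $1$. In the same way $x_+\le1$ shows that $x\le0$ on the bottom portion. If $\nu$ is the weight of the vectors with $x<0$, it follows that
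\[
1\ge x_+-x_-\ge\alpha+\beta+\min(\nu,\beta).
\]
Hence $\nu\le\eta<\beta$, and $\sum_{x(u)>0}w_ux(u)=x_+\le1$. So the form $x$ satisfies (\ref{eq:form}). \qed

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Lemmas needed in the proof}

We first study a model of the exceptional set. Let $R=\Q\oplus\Z_q$, and write its elements as $x=(x_\Q,x_q)$. We embed $\Z$ diagonally into $R$. An inequality such as $0<x<c$ for $x\in R$ includes the assertion that $x$ is an integer in this sense.

A \emph{configuration} consists of a finite set $T\subset K\oplus R^2$, with coordinates $(a,x,y)$, and positive integers $c_1,c_2$, such that $a(T)=0$ and $y(T)=c_2$. Each element is declared \emph{light} or \emph{heavy}. At least one is light, and for a heavy element, $a=0$ and $x,y$ are integers divisible by $k$. We write $\|T\|$ for the number of light elements plus $k$ times the number of heavy ones. A set $Z\subset T$, possibly empty, is \emph{balanced} if $a(Z)=0$. It is \emph{low} if in addition $y(Z)\le0$. We consider two conditions.
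\begin{itemize}
\item[(X)] We have $x(T)=c_1$, and every balanced $Z\ne\emptyset,T$ satisfies $0<x(Z)<c_1$ or $0<y(Z)<c_2$.
\item[(Y)] We have $x_q(T)\equiv c_1\pmod k$, and $y(Z)$ is an integer for every balanced $Z$. There is a sign $\epsilon=\pm1$ such that every non-empty low set $Z$ satisfies $0<x(Z)+\epsilon kl<c_1$ for all integers $0\le l\le|y(Z)|/k$.
\end{itemize}

\begin{Lem}\label{Lem:model}
If a configuration satisfies (X) or (Y), then $\|T\|\le M(K)+c_1+c_2-2$.
\end{Lem}

\begin{proof}
Let $\Z_{(p)}$ be the ring of rationals with denominator prime to $p$.

\step{1}{Degrees.}
This step is Olson's argument \cite{Ol} in polynomial form; compare \cite{PRT}. Say that a function $F$ from the subsets of $T$ to $\Z_p=\Z/p\Z$ has \emph{degree at most $t$} if $F(Z)\equiv P(f_1(Z),\dots,f_d(Z))$. Here $P$ is a polynomial of degree at most $t$ which maps $\Z^d$ into $\Z_{(p)}$, and the $f_i\colon T\to\Z$ are divisible by $k$ on heavy elements. In this case
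\begin{equation}\label{eq:Olson}
\sum_{Z\subset T'}(-1)^{|Z|}F(Z)=0\qquad\text{for all $T'\subset T$ with $\|T'\|>t$.}
\end{equation}
Indeed, the sum is obtained by applying to $P$ one difference operator $1-\tau$ for each element of $T'$, and evaluating at $0$. For a heavy element the shift $\tau$ is a $k$-th power $\tau_0^k$, and $1-\tau_0^k\equiv(1-\tau_0)^k$ modulo $p$.

\step{2}{Roundings.}
Choose an integer $N$ prime to $p$. For each $v\in T$, round $Nx_\Q(v)$ up or down to an integer $\lambda(v)$, and let $e(v)=Nx_\Q(v)-\lambda(v)\in(-1,1)$ be the error. Choose integers $e'(v)\equiv Nx_q(v)-\lambda(v)\pmod q$, with $e'(v)=0$ for heavy $v$. Finally choose an interval $I\ni0$ of $q$ consecutive integers. Writing $[z]$ for the element of $I$ congruent to $z$ modulo $q$, put
\[
\tilde x(Z)=\big(\lambda(Z)+[e'(Z)]\big)/N\in\Z_{(p)}.
\]
If $x(Z)$ is an integer, then $e(Z)$ is an integer congruent to $e'(Z)$. Therefore
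\begin{equation}\label{eq:exact}
\tilde x(Z)=x(Z)\qquad\text{if $x(Z)$ is an integer and $e(Z)\in I$.}
\end{equation}

The function $\binom{\tilde x(Z)-1}{c_1-1}$ has degree at most $c_1-1$. To see this, write the polynomial $\binom{(\lambda+z)/N-1}{c_1-1}$ as a $\Z_{(p)}$-combination of the products $\binom{\lambda}{i}\binom{z-\min I}{l}$ with $i+l<c_1$. For $z\in I$ the terms with $l\ge q$ vanish. The other terms have period $q$ in $z$ modulo $p$, so in them we may replace $[e'(Z)]$ by $e'(Z)$.

Define $\tilde y$ in the same way, with independent choices. It suffices to make all choices so that
\begin{equation}\label{eq:goal}
\binom{\tilde x(Z)-1}{c_1-1}\binom{\tilde y(Z)-1}{c_2-1}\equiv0\pmod p\qquad\text{for all balanced $Z\ne\emptyset,T$.}
\end{equation}
For if $K=\bigoplus\Z_{k_i}$ and the $a_i$ are integral lifts of the coordinates, vanishing on heavy elements, then $\prod\binom{a_i(Z)-1}{k_i-1}$ is the indicator of the balanced sets modulo $p$. Its product with the left hand side of (\ref{eq:goal}) has degree at most $M(K)+c_1+c_2-3$. This product is $\pm1$ at $\emptyset$ and vanishes on all other proper subsets of $T$. The lemma then follows from (\ref{eq:Olson}), applied to $T$ without one light element.

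\step{3}{The size of the errors.}
Let $Z,Z'$ be balanced, and suppose that $x$ is an integer on every balanced set between $Z\cap Z'$ and $Z\cup Z'$. We claim that
\begin{equation}\label{eq:window}
|e(Z)-e(Z')|\le k-1,
\end{equation}
and that the bound improves to $(k-1)/2$ if $|e(v)|<\frac12$ for all $v$.

Let $V$ consist of $Z'\setminus Z$ and the negatives of the elements of $Z\setminus Z'$, whose errors we negate as well. Using the coordinates $(a,x)$, view $V$ as a subset of $K\oplus R/\Z$. Then Lemma~\ref{Lem:Kneser} applies. If $kx(E)$ is an integer, this integer is divisible by $k$, as its second component shows. So every part $E$ has $x_\Q(E)\in\Z$, and hence $e(E)\in\Z$. It follows that $|e(E)|\le|E|-1$, respectively $|e(E)|\le(|E|-1)/2$. Summing over $E$ proves the claim.

\step{4}{Condition (X), when neither $x$ nor $y$ is an integer on all balanced sets.}
There is a minimal non-empty balanced set $Z_0$ for which $y(Z_0)$ is not an integer. Then $|Z_0|\le k$, and $x(Z_0)$ is an integer by (X). If $Z\subset T\setminus Z_0$ is balanced, then $y$ is not an integer on one of $Z$ and $Z\cup Z_0$, so $x(Z)$ is an integer. As in (3), the set $T\setminus Z_0$ splits into parts $E$ with $x_\Q(E)\in\Z$ and $\sum(|E|-1)\le k-1$. At most $2k-2$ elements lie in parts with $|E|\ge2$. So $x_\Q(v)\notin\Z$ for fewer than $3k$ elements $v\in T$.

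We round to the nearest integer, and claim that $\sum_v|e(v)|<q$ for a suitable $N$. For $p=2$ take $N=1$. For odd $p$, first multiply so that all denominators are powers of $p$, and then average over the units modulo the common denominator. The distance $d(t)$ from $t$ to $\Z$ satisfies $d(t)+\frac12d(2t)\le\frac12$, and doubling permutes the units. So each $|e(v)|$ has mean at most $\frac13$, which proves the claim.

Now one interval $I$ contains all integral values of $e(Z)$, so $\tilde x=x$ wherever $x$ is an integer. The same argument applies to $y$, and (\ref{eq:goal}) follows.

\step{5}{The remaining cases.}
Since (X) is symmetric, we may now assume that $y$ is an integer on all balanced sets. By (\ref{eq:window}) and (\ref{eq:exact}), applied to $y$, we can arrange that $\tilde y=y$ on all of them. It remains to satisfy (\ref{eq:goal}) for the low sets and their complements.

On low sets $x$ is an integer. Let $Z,Z'$ be low. The balanced sets between $Z\cap Z'$ and $Z\cup Z'$ come in pairs $Z_1,Z_2$ with $\sigma(Z_1)+\sigma(Z_2)=\sigma(Z)+\sigma(Z')$. One set in each pair is low, so $x$ is an integer on both. Thus (3) applies to any two low sets. Let $J=[e_-,e_+]$ be the smallest interval containing $e(Z)$ for all low $Z$. Then $0\in J$ and $e_+-e_-\le k-1$.

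\step{6}{Condition (X).}
Take $N=1$ and consider the integer $\mu=e(T)-e_+-e_-$. If all elements are rounded down, then $e_-=0$ and $e_+\le e(T)$, so $\mu\ge0$. If all are rounded up, then $\mu\le0$. Changing one element from down to up lowers $e(T)$ by $1$ and each of $e_\pm$ by $0$ or $1$, so it changes $\mu$ by at most $1$. Hence some rounding has $\mu=0$. For this rounding the errors of the complements of low sets lie in $J$ as well. Any $I\supset J$ now gives (\ref{eq:goal}).

\step{7}{Condition (Y).}
We can arrange that $2(e_+-e_-)<q$. For $p=2$ this is automatic. For odd $p$, choose $N$ so that all denominators become odd, round to the nearest integer, and use the improved bound in (3).

There are $q$ places at which the cycle $\Z_q$ can be cut, and each of the intervals $J$ and $e'(T)-J$ covers $e_+-e_-$ of them. So we can choose $I$ to contain $J$ as well as a translate of $e'(T)-J$ by a multiple of $q$. Then every low set $Z$ satisfies
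\begin{equation}\label{eq:reflect}
\tilde x(Z)=x(Z),\qquad\tilde x(T\setminus Z)=\tilde x(T)-x(Z).
\end{equation}
Moreover $\tilde x(T)\equiv c_1\pmod k$. Take a power $p^b\ge kc_1$ and an integer $s\ge0$ with $\tilde x(T)+\epsilon ks\equiv c_1\pmod{p^b}$. Add $s$ heavy elements $(0,\epsilon k,k)$ to $T$. This increases both $\|T\|$ and $c_2$ by $ks$, so it suffices to treat the enlarged configuration.

The new elements have $e=e'=0$, and removing them from a low set leaves a low set. So $\tilde y=y$ on balanced sets and (\ref{eq:reflect}) remain valid. By (Y), every non-empty low set still has $0<x(Z)<c_1$. Now $\tilde x(T\setminus Z)\equiv c_1-x(Z)\pmod{p^b}$. As $\binom{z-1}{c_1-1}$ modulo $p$ depends only on $z$ modulo $p^b$, we obtain (\ref{eq:goal}).
\end{proof}

We define configurations $T\subset\Gbar$ in the same way, with $\Z_m$ in place of $R$. Heavy elements are required to lie in $k\Gbar$. In (Y) the word ``integer'' is replaced by ``small'', and $x_q$ means $x$ modulo $q$.

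\begin{Cor}\label{Cor:model}
Let $q|m$, and let $T\subset\Gbar$ be a configuration with $c_1,c_2=o(m)$ and boundedly many light elements. Suppose that either (Y) holds, or (X) holds and the sum of $|x|+|y|$ over the heavy elements is $o(m)$. Then $\|T\|\le M(K)+c_1+c_2-2$.
\end{Cor}

\begin{proof}
In case (Y), all sets of heavy elements have small $y$-sum, so the sum of $|y|$ over them is $o(m)$. Replace $x$ by $0$ in every heavy element with $y>0$. This preserves (Y), because deleting such elements from a non-empty low set leaves a non-empty low set with no larger $y$-sum. Every non-empty set of the other heavy elements is low, so the sum of $|x|$ over them is less than $c_1$. Thus in both cases the sum of $|x|+|y|$ over the heavy elements is $o(m)$. We regard their coordinates as integers.

For the light elements we seek rationals $x_\Q(v)$ with $x_\Q(Z)=x(Z)$ for every set $Z$ of light elements on which $x(Z)$ is small. This is a linear system of bounded size. Any fixed integral relation between its left hand sides holds modulo $m$ between the right hand sides. As these are $o(m)$, it holds in $\Z$. So the system is solvable. Replace $x(v)$ by $(x_\Q(v),x(v)\bmod q)\in R$, and treat $y$ likewise. Every small value of $x(Z)$ or $y(Z)$ becomes the same integer in $R$, and Lemma~\ref{Lem:model} applies.
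\end{proof}

\subsection{The proof itself}

Suppose that for infinitely many multiples $m$ of $q$ there is a multiple $n$ of $m$ such that $G=K\oplus\Z_m\oplus\Z_n$ contains a minimal zero-sum $S$ with $|S|\ge M(K)+m+n-1$. We shall contradict Corollary~\ref{Cor:model}. Sums and zero-sums are taken in $\Gbar=G/mG$ unless $G$ is mentioned.

\step{1}{Removing short zero-sums.}
The group $mG$ is cyclic of order $n/m$. So $S$ cannot be split into more than $n/m$ zero-sums. If it is split into exactly $n/m\ge2$ of them, they all have the same non-zero sum in $G$, by Lemma~\ref{Lem:known}(2).

Remove short zero-sums from $S$ as long as possible, but at most $n/m-1$ times. Suppose that $n/m-j$ are removed. The remainder $A$ has sum $0$, and
\begin{equation}\label{eq:size}
|A|\ge M(K)+(j+1)m-1.
\end{equation}
If $j=1$, then $A$ is a minimal zero-sum. In any case $A$ has no short zero-sum, so $j\le2$ by Lemma~\ref{Lem:inductive}. If $j=2$, then all zero-sums properly contained in $A$ have the same sum $\gamma\ne0$ in $G$. Namely, $\gamma$ is the sum of a removed zero-sum, or the non-zero element of $mG$ if $n=2m$.

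In both cases $A$ without one element has no $j$ disjoint zero-sums. By Lemma~\ref{Lem:inductive}, Proposition~\ref{prop:structure} applies. Let $y$ be the homomorphism it provides.

\step{2}{The first frequent element.}
Split the elements with $y=0$ into blocks and a bounded remainder. The $m'+o(m)$ block sums lie in a cyclic group of order $m'$. They are zero-sum free, since $A$ has no short zero-sum. By Lemma~\ref{Lem:known}(2) all but $o(m)$ of them are equal, however the blocks were formed. So by Lemma~\ref{Lem:exchange} some block $\{g^k\}$ occurs linearly often. Let $A_g$ be the union of the blocks with sum $kg$, and write $|A_g|=m-c_1$. For $0\le t\le m-c_1$, the element $tg$ is the sum of $t$ elements of $A_g$, taken as full blocks and part of one block $\{g^k\}$. Hence $0<c_1=o(m)$, and $g$ has order $m$.

Split the elements with $y=1$ into blocks too. We say that we are in the \emph{constant case} if $j=1$ and, however this is done, all but $o(m)$ of these blocks have the same sum. That case is treated in (5). In all other cases we claim that, possibly after changing $g$, $A_g$ and $y$, there is a family $\calL$ of $jm'+o(m)$ disjoint blocks in $A\setminus A_g$ with the following properties.
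\begin{itemize}
\item[(a)] Every block of $\calL$ has $y$-sum $k$, and linearly many consist of elements with $y=1$.
\item[(b)] No element is the sum of all but $o(m)$ of these blocks.
\item[(c)] If $\emptyset\ne Z\subset A\setminus A_g$ and $\sigma(Z)+tg=0$ for some $0\le t\le m-c_1$, then $Z$ meets at least $m'-o(m)$ blocks of $\calL$.
\end{itemize}
For $j=1$ this is clear, since $A$ is a minimal zero-sum.

\step{3}{Proof of the claim for $j=2$.}
The sums of the blocks formed from the elements with $y=1$ lie in a coset of $\langle kg\rangle$, and no $m'$ of them add up to $0$. Apply Lemmas~\ref{Lem:known}(3) and~\ref{Lem:exchange}. We find that two sums $kh$ and $kh+x_0kg$ occur $m'-o(m)$ times each, where $x_0$ is prime to $m'$, $1\le x_0\le m'/2$, and $\{h^k\}$ occurs linearly often. Keep exactly $m'-c$ blocks of each of the three kinds $kg$, $kh$, $kh+x_0kg$, where $0<c=o(m)$. Shrink $A_g$ accordingly, so that $c_1=kc$.

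For $0<l<m'$ put $b_l=\lceil lx_0/m'\rceil$. Taking $b_lm'-lx_0$, $m'-l$ and $l$ blocks of the three kinds gives a zero-sum. For all but $O(c)$ values of $l$, these three numbers lie strictly between $0$ and $m'-c$; call such $l$ admissible. Exchanging blocks in one of these zero-sums shows that blocks of the same kind have the same sum in $G$. Call these sums $s_1,s_2,s_3$, and put $\alpha=m's_1$ and $\beta=m's_2$. Then
\[
b_l\alpha+\beta+l(s_3-s_2-x_0s_1)=\gamma\qquad\text{for all admissible $l$.}
\]
As $b_l$ changes at most $m'/2$ times, it has the same value at two consecutive admissible $l$. Hence $s_3=s_2+x_0s_1$.

Suppose that $x_0\ge2$, and put $d=\lfloor m'/x_0\rfloor$. Then $d\le m'/2$ and $\frac23m'\le dx_0\le m'$. Since $lx_0$ runs through the non-zero residues modulo $m'$, we have $b_{l+d}=b_l+1$ for at least $m'/6-O(1)$ values $l<m'-d$. So $\alpha=0$ and $\beta=\gamma$.

If $x_0=1$, then $\alpha+\beta=\gamma$, and the situation is symmetric in $g$ and $h$. Interchange them if necessary, so that $\beta\ne0$. As $\langle g,h\rangle\cong\Z_m^2$, we can then choose $y$ anew with $y(g)=0$ and $y(h)=1$.

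Let $\calL$ consist of the blocks of the second and third kind. Then (a) and (b) hold. Suppose that $Z$ is as in (c) and meets $i$ blocks of the second kind and $l$ of the third, with $i+l<m'-3c$. Complete $Z$ to a zero-sum by $t_0$ full blocks of $A_g$ and part of a block $\{g^k\}$. There is an $l'$ with $i+c\le l'<m'-c-l$ for which the least non-negative residue $t_1$ of $t_0-l'x_0$ modulo $m'$ is less than $m'-c$. Add $m'-l'$ unused blocks of the second kind and $l'$ of the third, and take $t_1$ full blocks of $A_g$ instead of $t_0$. This gives another zero-sum properly contained in $A$. The sum in $G$ has changed by $\beta+b\alpha$, where $bm'=t_1-t_0+l'x_0$. If $x_0=1$, then $b\in\{0,1\}$. So in every case the change is $\beta$ or $\gamma$, and is not $0$. This contradiction proves (c).

\step{4}{The non-constant case leads to (Y).}
After dropping $o(m)$ blocks we may assume that $c_2=jm-k|\calL|$ is positive. Let $T$ consist of the elements of $A$ which lie neither in $A_g$ nor in a block of $\calL$. By (\ref{eq:size}),
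\begin{equation}\label{eq:T}
|T|\ge M(K)+c_1+c_2-1.
\end{equation}

By (a), there is a union $L_0$ of blocks of $\calL$ which has $4c_1$ elements, all with $y=1$ and all congruent modulo $k\Gbar$. They lie in one coset of $\langle g\rangle$. Cutting this coset at the largest gap, we write them as $h+\xi_ig$ for a new element $h$. Here $\xi_1\le\dots\le\xi_{4c_1}$ are integers with $\xi_{2c_1}=0$ and $\xi_{i+1}-\xi_i\le m/2$. For $i\le2c_1$, the sums of $i$ of these integers pass from a non-positive to a non-negative value in steps of at most $m/2\le m-c_1$. Hence for $0\le i\le2c_1$ and $0\le t\le m-c_1$ we can write
\begin{equation}\label{eq:fill}
ih+tg=\sigma(L')+t'g\qquad\text{with $L'\subset L_0$ and $0\le t'\le m-c_1$.}
\end{equation}

Choose coordinates $(a,x,y)$ on $\Gbar$ with $g=(0,1,0)$ and $h=(0,0,1)$, the last one being the given $y$. Then $a(T)=0$, $y(T)=c_2$ and $x(T)\equiv0\equiv c_1\pmod k$. Let $\calL_1$ consist of the blocks of $\calL$ outside $L_0$. From (c) and (\ref{eq:fill}) we obtain some $c'=o(m)$ for which the following holds.
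\begin{itemize}
\item[($*$)] If $Z$ is the union of a non-empty balanced subset of $T$ and at most $m'-c'$ blocks of $\calL_1$, and if $-2c_1\le y(Z)\le0$, then $0<x(Z)<c_1$.
\end{itemize}
By (b), linearly many blocks of $\calL_1$ have non-zero $x$-sum, and this sum is a multiple of $k$. So there is a family $\calH\subset\calL_1$ of at most $c_1/k$ blocks whose $x$-sums have the same sign $\epsilon$ and have a total of absolute value between $c_1$ and $m/2$.

Let $Z\subset T$ be non-empty and balanced, with $y(Z)\equiv-i$ and $0\le i<m$. Suppose that $i\ge k|\calH|$ and that the integer $m-i$ is not $o(m)$. Add $\lfloor i/k\rfloor-|\calH|$ blocks of $\calL_1\setminus\calH$ to $Z$. Then ($*$) applies both to the resulting set and to its union with $\calH$, which is impossible. So $y(Z)$ is small, and if $Z$ is low then $i<k|\calH|$. In that case ($*$) applies to $Z$ and to its union with any $l\le i/k$ blocks of $\calH$, which gives $0<x(Z)+\epsilon kl<c_1$. Thus (Y) holds.

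Split $T$ into blocks and a bounded non-empty remainder, and replace each block by its sum, declared heavy. This preserves (Y), and $\|T\|$ equals the former $|T|$. So (\ref{eq:T}) contradicts Corollary~\ref{Cor:model}.

\step{5}{The constant case.}
By Lemma~\ref{Lem:exchange} the common block sum is $kh$, where $\{h^k\}$ is one of the blocks. Let $A_h$ be the union of the blocks with this sum. Write $|A_h|=m-c_2$; as in (2) we have $0<c_2=o(m)$. Put $T=A\setminus(A_g\cup A_h)$, and choose coordinates as in (4). Then (\ref{eq:T}) holds and $\sigma(T)=(0,c_1,c_2)$. Every $tg+ih$ with $0\le t\le m-c_1$ and $0\le i\le m-c_2$ is a subset sum of $A_g\cup A_h$. Since $A$ is a minimal zero-sum, $T$ satisfies (X).

Form heavy elements as in (4). Sort them into twelve types, according to which of $x,y$ is larger in absolute value (taking $x$ in case of a tie), the sign of this dominant coordinate, and whether the other coordinate is $\le0$, equal to $k$, or $\ge2k$. Suppose that, after omitting one element of each type, the sum of $|x|+|y|$ over the heavy elements is $o(m)$. Then we replace the omitted elements by the light elements from which they were formed, and Corollary~\ref{Cor:model} contradicts (\ref{eq:T}).

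Otherwise some type, say with $x$ dominant, contains disjoint sets $\calH_1,\calH_2$ on each of which the sum of $|x|$ is at most $m/2$ but not $o(m)$. The sums of $|y|$ are then at most $m/2$ too. By (X) we have $0<y(\calH_i)<c_2$, so the elements of this type have $y>0$. Let $Z$ be balanced and disjoint from $\calH_1\cup\calH_2$. The sets $Z$ and $Z\cup\calH_i$ cannot both have small $x$-sum. So (X) shows that $y(Z)$ is small, and that $y(Z)>-H$, where $H=\min_iy(\calH_i)$.

Replace $\calH_1\cup\calH_2$ by heavy elements $(0,0,k)$ with the same total $y$-sum. To verify (Y) for the new configuration, it suffices to consider low sets $Z$ which avoid the new elements.

If the type has $y=k$, then $\|T\|$ is unchanged. Applying (X) to $Z$ together with $l\le|y(Z)|/k$ elements of $\calH_1$ gives (Y), with $\epsilon$ the sign of $x$ on $\calH_1$.

If the type has $y\ge2k$, then $\|T\|$ grows by at least $\frac12(y(\calH_1)+y(\calH_2))\ge H$. Since $|y(Z)|<H$ and $k|H$, condition (Y) holds with $\epsilon=1$ and with $c_1+H$ in place of $c_1$.

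In both cases (\ref{eq:T}) contradicts Corollary~\ref{Cor:model}. So $D(G)\le M(K)+m+n-2=M(G)$ for all large $m$, and Theorem~\ref{thm:main} is proved. \qed

\end{document}
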